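\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dt}{\partial_t}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\St}{\mathbb S}
\newcommand{\nm}[2]{\|#1\|_{#2}}
\newcommand{\tn}[2]{|\!|\!|#1|\!|\!|_{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Stability of Rotating Compressible Flows
in a Ball with Complete Slip Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A viscous gas in a ball with a frictionless wall can rotate rigidly for all
time. X.~Liu proved that slow rotations are exponentially stable, in Sobolev
spaces of high order, under perturbations with the same mass and angular
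momentum. We give a short proof of this theorem. It combines an $L^2$ Lyapunov
functional, one damped transport equation and the standard parabolic estimate,
and it never separates tangential, normal and interior derivatives. The proof
does not need the rotation to be slow, so it covers every rigid rotation
without vacuum.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Description and Related Works}

Let $\Omega\subset\mathbb R^3$ be the unit ball, with boundary $\Gamma$ and
outer normal $n=x$. The density $\rho$ and the velocity $u$ of an isentropic
viscous gas in $\Omega$ obey
\begin{equation}\label{NS}
\begin{cases}
\dt\rho+\dv(\rho u)=0,\\
\dt(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^\gamma=\dv\St(u),
\end{cases}
\end{equation}
where $\St(u)=\mu(\nabla u+\nabla u^\top)+\lambda\dv u\,\mathbb I$ and
$\gamma>1$, $\mu>0$, $2\mu+3\lambda>0$. We prescribe initial data
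$(\rho_0,u_0)$ and the complete slip condition
\begin{equation}\label{BC}
u\cdot n=0,\qquad \tau\cdot\St(u)n=0\qquad
\text{on $\Gamma$, for all tangent vectors $\tau$.}
\end{equation}
Such a wall exerts no torque, so viscosity does not bring the gas to rest.

The stability of the rest state in a domain with no-slip boundary goes back to
Matsumura and Nishida \cite{MN}. Slip conditions were treated near the rest
state by Kobayashi and Zaj\c aczkowski \cite{KZ} and by Shibata and Murata
\cite{SM}. Cai and Li \cite{CL} allowed vacuum and large oscillations; see also
\cite{LWZ}. The boundary conditions in these last two papers force the velocity
to tend to zero, which excludes \eqref{BC} in a ball.

The stability of slow rigid rotations for \eqref{NS}--\eqref{BC} is the main
theorem of Liu \cite{Liu}, and we know of no other proof. That proof follows
the scheme of \cite{MN}. Temporal, tangential, normal and interior derivatives
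are estimated separately, linked through a family of Stokes problems, and
assembled by induction on three indices. The angular velocity must be small
because the terms containing it are treated as errors.

We replace this scheme by three estimates.
\begin{enumerate}
\item The relative energy, corrected by one cross term, controls the
perturbation in $L^2$ (Lemma~\ref{lm:low}). By conservation of angular
momentum, the rotational part of the velocity contributes a \emph{positive}
term. Hence the angular velocity may be large.
\item The gradient part of the momentum equation turns the continuity equation
into a damped transport equation with a source of lower order
(Lemma~\ref{lm:density}). This equation needs no boundary condition, so it
controls all derivatives of the density at once.
\item The velocity is controlled by the density through the linear parabolic
estimate (Lemma~\ref{lm:velocity}).
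\end{enumerate}
Interpolation then closes the argument.

Several of the devices are borrowed. Correcting the energy with a test field of
prescribed divergence is the method of Padula \cite{Pa} and of Fang, Zi and
Zhang \cite{FZZ}. The second estimate rests on the effective viscous flux of
Hoff \cite{Ho} and Lions \cite{Li}, and our transported quantity is a version
of the function $(2\mu+\lambda)\log\rho+\Delta^{-1}\dv(\rho u)$ used in
\cite{VK,De,Li}. The treatment of the vorticity at the wall in
Lemma~\ref{lm:flux} is taken from \cite[Section~2]{CL}. Using angular momentum
to control the kernel of Korn's inequality is an idea of \cite{Liu}. Our
contribution is the positive term in the first estimate and the reduction of
the high order analysis to the other two. No result of \cite{Liu} is used. We
quote only classical linear theory, and we include the construction of the
solution.

\subsection{Steady States and Main Results}

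Let $\mathcal K=\{\zeta\times x:\zeta\in\mathbb R^3\}$ be the space of rigid
rotations. Its elements are tangent to $\Gamma$ and have antisymmetric
gradients. Therefore
\begin{equation}\label{rot}
\dv r=0,\qquad \St(r)=0,\qquad
r\cdot\nabla r'+r'\cdot\nabla r=-\nabla(r\cdot r')
\qquad(r,r'\in\mathcal K).
\end{equation}
For $\bar\omega\in\mathbb R$ and $\bar\rho(0)>0$ put
\begin{equation}\label{steady}
\bar u=\bar\omega(x_2,-x_1,0)^\top,\qquad
\bar\rho=\Bigl(\bar\rho(0)^{\gamma-1}
+\frac{\gamma-1}{2\gamma}|\bar u|^2\Bigr)^{1/(\gamma-1)}.
\end{equation}
With the enthalpy $h(\rho)=\frac{\gamma}{\gamma-1}\rho^{\gamma-1}$ we have
$\bar u\cdot\nabla\bar\rho=0$ and $\bar u\cdot\nabla\bar u+\nabla h(\bar\rho)=0$.
Thus $(\bar\rho,\bar u)$ is a steady solution of \eqref{NS}--\eqref{BC}.

\begin{thm}[Informal Statement]
Let $\bar\omega$ be arbitrary. Compatible data which are close to
$(\bar\rho,\bar u)$ and have the same mass and angular momentum generate a
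unique global classical solution. This solution tends to $(\bar\rho,\bar u)$ at
an exponential rate.
\end{thm}

The precise statement is Theorem~\ref{thm:main}. Corollary~\ref{cor:Liu}
restates it with the functionals of \cite{Liu}.

\section{Preliminaries}

\subsection{Notations}

Fix an integer $L\ge2$, and put $m=2L+1$ and $\nu=2\mu+\lambda$. Positive
constants $c,C$, and those implied by $\lesssim$ and $\simeq$, depend only on
$\mu,\lambda,\gamma,L$ and on upper bounds for $|\bar\omega|$, $\bar\rho(0)$
and $1/\bar\rho(0)$. They never depend on the length of a time interval. An
integral without limits is taken over $\Omega$, and $\langle f\rangle$ is the
mean of $f$.

The norm of $H^k=H^k(\Omega)$ is given by
$\nm fk^2=\sum_{i\le k}\int|\nabla^if|^2$, where $\nabla^if$ is the full tensor
of derivatives of order $i$. Its inner product is $(\cdot,\cdot)_k$. At each
fixed time we also use
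\[
\tn f{k,J}=\sum_{0\le j\le\min(J,k/2)}\nm{\dt^jf}{k-2j},
\qquad \tn fk=\tn f{k,\infty}.
\]
Note that $\tn f{k,0}=\nm fk$. For integers $a,b,l$, Sobolev's embedding gives
\begin{equation}\label{prod}
\nm{fg}l\lesssim\nm fa\nm gb
\qquad\text{if } 0\le l\le\min(a,b)\text{ and }a+b-l\ge2 .
\end{equation}
By Leibniz's rule, $\tn\cdot{}=\tn\cdot{k,J}$ is therefore an algebra norm for
$k\ge2$ and every $J$. Summing the exponential series, we obtain for fixed
$\alpha$
\begin{equation}\label{alg}
\tn{fg}{}\lesssim\tn f{}\,\tn g{},\qquad
\tn{e^{\alpha f}-1}{}\lesssim\tn f{},\qquad
\tn{e^{\alpha f}-1-\alpha f}{}\lesssim\tn f{}^2,
\end{equation}
the last two provided $\tn f{}\lesssim1$. Likewise
$\tn{\log(1+f)}{}\lesssim\tn f{}$ when $\tn f{}$ is small.

\subsection{Korn's Inequality and Conservation Laws}

Let $V=\{v\in H^1:v\cdot n=0\text{ on }\Gamma\}$. Since
$\St(v):\nabla v\simeq|\nabla v+\nabla v^\top|^2$, Korn's inequality
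\cite[Chapter~III]{DL} reads
\begin{equation}\label{korn1}
\nm v1^2\lesssim\nm v0^2+\int\St(v):\nabla v\qquad(v\in H^1).
\end{equation}
It has the well known consequence
\begin{equation}\label{korn2}
\nm w1^2\lesssim\int\St(w):\nabla w
\qquad\text{if $w\in V$ is orthogonal to $\mathcal K$ in $L^2$.}
\end{equation}
Indeed, if \eqref{korn2} failed, Rellich's theorem and \eqref{korn1} would
produce such a field $w\ne0$ with $\nabla w+\nabla w^\top=0$, that is,
$w=\zeta\times x+b$. But tangency gives $b=0$, and orthogonality then gives
$\zeta=0$.

A classical solution of \eqref{NS}--\eqref{BC} conserves $\int\rho$. It also
conserves $\int\rho u\cdot r$ for each $r\in\mathcal K$. Indeed the boundary
terms vanish by \eqref{BC} and $\nabla r$ is antisymmetric, so
\[
\frac d{dt}\int\rho u\cdot r
=\int\bigl(\rho u\otimes u+\rho^\gamma\mathbb I-\St(u)\bigr):\nabla r=0 .
\]

\subsection{The Gradient Part of the Viscous Force}

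For a vector field $f$, let $\Phi(f)$ be the function with mean zero such that
$\int\nabla\Phi(f)\cdot\nabla\chi=\int f\cdot\nabla\chi$ for all $\chi\in H^1$.
Thus $\Phi(\nabla p)=p-\langle p\rangle$. Regularity for the Neumann problem
\cite[Chapter~2]{LM} gives
\begin{equation}\label{neumann}
\nm{\Phi(f)}{k+1}\lesssim\nm fk\qquad(0\le k\le m).
\end{equation}

\begin{lm}\label{lm:flux}
If $v\in H^2$ satisfies \eqref{BC}, then
\[
\Phi(\dv\St(v))=\nu\dv v-2\mu\,\Phi(\curl(x\times v)).
\]
\end{lm}

\begin{proof}
Differentiating $v\cdot x=0$ along a tangent vector $\tau$ gives
$(\tau\cdot\nabla v)\cdot n=-\tau\cdot v$ on $\Gamma$. The stress condition
then gives $(n\cdot\nabla v)\cdot\tau=\tau\cdot v$. Hence
\[
(\curl v\times n)\cdot\tau
=(n\cdot\nabla v)\cdot\tau-(\tau\cdot\nabla v)\cdot n=2\tau\cdot v .
\]
Since $(x\times v)\times n=v$ on $\Gamma$, the field $W=\curl v-2x\times v$
satisfies $W\times n=0$ there. So
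$\int\curl W\cdot\nabla\chi=\int_\Gamma(n\times W)\cdot\nabla\chi\,dS=0$ for
smooth $\chi$, that is, $\Phi(\curl W)=0$. Now apply $\Phi$ to
\[
\dv\St(v)=\nu\nabla\dv v-\mu\curl W-2\mu\curl(x\times v)
\]
and use $\langle\dv v\rangle=0$.
\end{proof}

\subsection{The Transport and Parabolic Problems}

The next two lemmas are standard. We record the proofs because we need to know
that $\bar u$ causes no growth in the first, and that the constant in the
second is independent of $T$.

\begin{lm}[Transport Problem]\label{lm:transport}
Let $u=\bar u+v$ with $v\in C([0,T];H^m\cap V)$, and let $f\in L^2(0,T;H^m)$.
For each initial value in $H^m$, the equation $\dt z+u\cdot\nabla z=f$ has a
unique solution $z\in C([0,T];H^m)$, and
\[
\frac12\frac d{dt}\nm zm^2\le(z,f)_m+C\nm vm\nm zm^2 .
\]
\end{lm}

\begin{proof}
The flow of $u$ preserves $\Omega$, so $z$ is determined along characteristics.
In $\mathbb R^3$ the solution belongs to $C([0,T];H^m)$ when the velocity, the
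source and the initial value have the stated regularity
\cite[Theorem~3.19]{BCD}. We apply this to compactly supported extensions and
restrict to $\Omega$.

For $k\le m$, the tensor $y=\nabla^kz$ solves
$\dt y+u\cdot\nabla y=\nabla^kf-[\nabla^k,u\cdot\nabla]z$. As $u$ is Lipschitz
and tangent to $\Gamma$, integration along characteristics gives
\[
\frac12\frac d{dt}\int|y|^2
=\int y:\bigl(\nabla^kf-[\nabla^k,u\cdot\nabla]z\bigr)+\frac12\int|y|^2\dv v .
\]
By \eqref{prod}, the terms containing $v$ are $O(\nm vm\nm zm^2)$. The linear
field $\bar u$ contributes
\[
y:[\nabla^k,\bar u\cdot\nabla]z
=k\sum_{i,j}\partial_i\bar u_j\;\partial_i\nabla^{k-1}z:\partial_j\nabla^{k-1}z,
\]
which vanishes by antisymmetry. Sum over $k$.
\end{proof}

Let $Av=v-\dv\St(v)$, with domain $D(A)=\{v\in H^2:v\text{ satisfies
\eqref{BC}}\}$. This operator comes from the symmetric form
$\int(v\cdot w+\St(v):\nabla w)$ on $V$, which is coercive by \eqref{korn1}. By
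elliptic regularity for the Lam\'e system \cite{ADN}, $A$ maps
$D(A)\cap H^{k+2}$ bijectively onto $H^k$, and
\begin{equation}\label{lame}
\nm v{k+2}\lesssim\nm{Av}k\qquad(0\le k<m).
\end{equation}
We also use the trace theorem in time \cite[Chapter~1, Theorem~3.1]{LM}. For
$1\le k\le m$,
\begin{equation}\label{trace}
\sup_{[0,T]}\nm yk^2\lesssim\nm{y(0)}k^2
+\int_0^T\bigl(\nm y{k+1}^2+\nm{\dt y}{k-1}^2\bigr)dt,
\end{equation}
and $y\in C([0,T];H^k)$ whenever the integral is finite. The constant is
independent of $T$ because, after extension to $\mathbb R^3$,
$\frac d{dt}\nm yk^2\lesssim\nm y{k+1}\nm{\dt y}{k-1}$. Write
\[
\nm v{X_T}^2=\sup_{[0,T]}\tn vm^2+\int_0^T\tn v{m+1}^2\,dt .
\]

\begin{lm}[Parabolic Problem]\label{lm:parabolic}
Let $\int_0^T\tn f{m-1}^2dt<\infty$. Suppose that $v_j\in H^{m-2j}$,
$0\le j\le L$, satisfy $\bar\rho v_{j+1}+Av_j=\dt^jf(0)$ for $j<L$, and
\begin{equation}\label{compat}
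v_0,\dots,v_{L-1}\in D(A),\qquad v_L\in V .
\end{equation}
Then $\bar\rho\,\dt v+Av=f$, with \eqref{BC} and $v(0)=v_0$, has a unique
solution. It satisfies $\dt^jv(0)=v_j$ for $j\le L$, and
\[
\nm v{X_T}^2\lesssim\sum_{j\le L}\nm{v_j}{m-2j}^2+\int_0^T\tn f{m-1}^2\,dt .
\]
\end{lm}

\begin{proof}
The operator $\bar\rho^{-1}A$ is positive and self-adjoint in
$L^2(\bar\rho\,dx)$, with compact inverse and form domain $V$. Expansion in its
eigenfunctions proves uniqueness. It also solves $\bar\rho\,\dt y+Ay=\dt^Lf$,
$y(0)=v_L$, with
\[
\int_0^T\bigl(\nm{\dt y}0^2+\nm{Ay}0^2\bigr)dt
\lesssim\nm{v_L}1^2+\int_0^T\nm{\dt^Lf}0^2\,dt .
\]
Define $v$ by $\dt^Lv=y$ and $\dt^jv(0)=v_j$ for $j<L$. Integrating in time, we
find that $\dt^jv\in D(A)$ and $A\dt^jv=\dt^jf-\bar\rho\,\dt^{j+1}v$ for all
$j\le L$. By \eqref{lame},
\[
\nm{\dt^jv}{m+1-2j}\lesssim\nm{\dt^jf}{m-1-2j}+\nm{\dt^{j+1}v}{m-1-2j}.
\]
Taking $j=L,\dots,0$ in turn bounds $\int_0^T\tn v{m+1}^2dt$. Then
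\eqref{trace} bounds $\sup\tn vm^2$.
\end{proof}

\subsection{Perturbed Formulation}

Put
\[
q=\rho-\bar\rho,\qquad s=\log(\rho/\bar\rho),\qquad v=u-\bar u,\qquad U=(s,v),
\]
and $\theta=h(\rho)-h(\bar\rho)=h(\bar\rho)(e^{(\gamma-1)s}-1)$. Then $v$
satisfies \eqref{BC}, and \eqref{NS} becomes
\begin{align}
&\dt s+u\cdot\nabla s+\dv v=-v\cdot\nabla\log\bar\rho,\label{eq:s}\\
&\dt v+u\cdot\nabla v+v\cdot\nabla\bar u+\nabla\theta=\rho^{-1}\dv\St(v).
\label{eq:v}
\end{align}
By a \emph{solution on $[0,T]$} we mean one with
$\dt^jU\in C([0,T];H^{m-2j})$ for $j\le L$ and $\nm v{X_T}<\infty$. It is
classical, since $m\ge5$.

Differentiating the equations in time expresses the initial values $(s_j,v_j)$
of $\dt^jU$ through $U_0=(s_0,v_0)$. We call the data \emph{compatible} if
\eqref{compat} holds. This is just the boundary condition and its time
derivatives at $t=0$. It is necessary for a solution to exist, and it is
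implicit in \cite{Liu}.

\begin{thm}[Main Theorem in Perturbed Variables]\label{thm:main}
Let $\bar\omega\in\mathbb R$, $\bar\rho(0)>0$, $L\ge2$ and $m=2L+1$. There are
$\epsilon,\sigma,C>0$ with the following property. Suppose that the data are
compatible, that $\nm{(q_0,v_0)}m\le\epsilon$, and that
\begin{equation}\label{constraint}
\int\rho_0=\int\bar\rho,\qquad
\int\rho_0u_0\cdot r=\int\bar\rho\bar u\cdot r\quad\text{for all }r\in\mathcal K .
\end{equation}
Then \eqref{NS}--\eqref{BC} has a unique global solution, and for all $t\ge0$
\begin{equation}\label{decay}
e^{\sigma t}\tn{(q,v)(t)}m^2
+\int_0^te^{\sigma t'}\bigl(\tn qm^2+\tn v{m+1}^2\bigr)dt'
\le C\nm{(q_0,v_0)}m^2 .
\end{equation}
\end{thm}

We shall need two more forms of \eqref{eq:v}. Let $\beta=\gamma\bar\rho^\gamma$,
and let $\mathcal R=\theta-\gamma\bar\rho^{\gamma-1}s$ be the nonlinear part of
$\theta$. Multiplication by $\bar\rho$ gives
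\begin{gather}
\bar\rho\,\dt v-\dv\St(v)+\nabla(\beta s)=g,\label{eq:g}\\
g=\beta s\nabla\log\bar\rho
-\bar\rho\,(u\cdot\nabla v+v\cdot\nabla\bar u+\nabla\mathcal R)
+(e^{-s}-1)\dv\St(v).\notag
\end{gather}
Equivalently,
\begin{equation}\label{eq:F}
\bar\rho\,\dt v+Av=F(s,v):=g+v-\nabla(\beta s).
\end{equation}

\begin{lm}[Estimates on Nonlinearities]\label{lm:nonlinear}
For any pair $U=(s,v)$ with $\tn Um\lesssim1$,
\begin{align}
\nm g{m-1}&\lesssim\nm s{m-1}+\nm vm+\nm sm\bigl(\nm sm+\nm v{m+1}\bigr),
\label{est:g}\\
\tn{F(s,v)}{m-1}&\lesssim\tn Um\bigl(1+\tn v{m+1}\bigr).\label{est:F}
\end{align}
If $U$ solves \eqref{eq:s}--\eqref{eq:v} and $\nm Um\le1$, then
\begin{equation}\label{est:time}
\tn Um\lesssim\nm Um .
\end{equation}
In the same way, $\sum_{j\le L}\nm{(s_j,v_j)}{m-2j}\lesssim\nm{U_0}m$ if
$\nm{U_0}m\le1$.
\end{lm}

\begin{proof}
By \eqref{alg}, for every $J$,
\begin{gather*}
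\tn{u\cdot\nabla v+v\cdot\nabla\bar u}{m-1,J}\lesssim\tn v{m,J},\qquad
\tn{\nabla\mathcal R}{m-1,J}\lesssim\tn s{m,J}^2,\\
\tn{(e^{-s}-1)\dv\St(v)}{m-1,J}\lesssim\tn s{m,J}\tn v{m+1,J}.
\end{gather*}
The choices $J=0$ and $J=\infty$ give \eqref{est:g} and \eqref{est:F}. Next,
\eqref{eq:s}--\eqref{eq:v} express $\dt U$ through at most two spatial
derivatives of $U$. If $\tn U{m,J}\lesssim1$, then \eqref{alg} therefore gives
\[
\tn U{m,J+1}=\nm Um+\tn{\dt U}{m-2,J}\lesssim\tn U{m,J}.
\]
Induction on $J=0,\dots,L-1$ proves the remaining claims.
\end{proof}

\section{Energy Estimates}\label{sec:energy}

In this section $U$ is a solution on $[0,T]$ whose data satisfy
\eqref{constraint}, and
\begin{equation}\label{small}
\sup_{[0,T]}\nm Um\le\delta\le1 .
\end{equation}
The constants do not depend on $\delta$. Pointwise we have $\rho\simeq1$,
$|\nabla\rho|\lesssim1$, $|\nabla v|\lesssim\delta$ and
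$\theta q\simeq q^2\simeq s^2$. The conservation laws say that, at every time,
\begin{equation}\label{cons}
\int q=0,\qquad\int(\rho v+q\bar u)\cdot r=0\quad\text{for all }r\in\mathcal K .
\end{equation}

\subsection{On the Lowest Order}

\begin{lm}\label{lm:low}
If $\delta$ is small enough, then $\int_0^T\nm U0^2\,dt\lesssim\nm{U_0}0^2$.
\end{lm}

\begin{proof}
Write $v=r+w$, where $r(t)$ is the $L^2$ projection of $v(t)$ on $\mathcal K$.
Then $\St(v)=\St(w)$. Consider the relative energy
\[
\mathcal H=\int\Bigl(\frac12\rho|v|^2
+\int_{\bar\rho}^{\rho}\bigl(h(y)-h(\bar\rho)\bigr)dy\Bigr)\simeq\nm U0^2 .
\]
Its second part has derivative
$\int\theta\,\dt\rho=\int\rho u\cdot\nabla\theta=\int\rho v\cdot\nabla\theta$,
because $\rho\bar u\cdot\nabla\theta=\dv(\rho^\gamma\bar u)$. Test \eqref{eq:v}
with $\rho v$. Since $(v\cdot\nabla\bar u)\cdot v=0$, we obtain from
\eqref{korn2}
\begin{equation}\label{energy}
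\frac{d\mathcal H}{dt}=-\int\St(w):\nabla w\le-c\nm w1^2 .
\end{equation}

It remains to control $q$ and $r$. As $\int q=0$, there is a function $\psi$
with mean zero such that
\begin{equation}\label{psi}
\int\nabla\psi\cdot\nabla\chi=\int q\chi\qquad\text{for all }\chi\in H^1 .
\end{equation}
It satisfies $\nabla\psi\cdot n=0$ on $\Gamma$ and $\nm\psi2\lesssim\nm q0$.
From $\dt q=-\dv(\rho v+q\bar u)$ we get $\dt\psi=\Phi(\rho v+q\bar u)$, so
$\nm{\nabla\dt\psi}0\lesssim\nm U0$.

Now test \eqref{eq:v} with $\nabla\psi$. The term $\dt r\in\mathcal K$ drops
out, since rotations are orthogonal to gradients. The pressure term gives
$\int\theta q$. By \eqref{rot}, \eqref{psi} and \eqref{cons}, in this order,
\[
\int(\bar u\cdot\nabla r+r\cdot\nabla\bar u)\cdot\nabla\psi
=-\int\nabla(\bar u\cdot r)\cdot\nabla\psi
=-\int q\,\bar u\cdot r=\int\rho v\cdot r .
\]
The last integral equals $\int\rho|v|^2-\int\rho v\cdot w$, and this is the
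positive term announced in the introduction. The viscous term leaves no
boundary integral, because $\rho^{-1}\nabla\psi$ is tangent to $\Gamma$.
Altogether,
\begin{align*}
\frac d{dt}\int w\cdot\nabla\psi+\int\bigl(\theta q+\rho|v|^2\bigr)
={}&\int w\cdot(\rho v+\nabla\dt\psi)-\int\St(w):\nabla(\rho^{-1}\nabla\psi)\\
&-\int(\bar u\cdot\nabla w+w\cdot\nabla\bar u+v\cdot\nabla v)\cdot\nabla\psi .
\end{align*}
The right side is at most $C\nm w1\nm U0+C\delta\nm U0^2$. For small $\delta$
and a large constant $K$, Young's inequality and \eqref{energy} give
\[
\frac d{dt}\Bigl(K\mathcal H+\int w\cdot\nabla\psi\Bigr)+c\nm U0^2\le0,
\qquad K\mathcal H+\int w\cdot\nabla\psi\simeq\nm U0^2 .
\]
Integrate over $[0,T]$.
\end{proof}

\subsection{On the Highest Order}

Define the dissipation $\mathcal D$ and the error $\mathcal N$ by
\[
\mathcal D=\nm sm^2+\tn v{m+1}^2,\qquad
\mathcal N=\nm s{m-1}^2+\nm vm^2+\delta\mathcal D .
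\]
Every term of $\mathcal N$ is either of lower order than $\mathcal D$ or small
compared with it.

\begin{lm}[Density Estimate]\label{lm:density}
Let $\phi=\Phi(\bar\rho v)$ and $z=\nu s+\phi$. Then
\[
\sup_{[0,T]}\nm zm^2+\int_0^T\nm sm^2\,dt
\lesssim\nm{U_0}m^2+\int_0^T\mathcal N\,dt .
\]
\end{lm}

\begin{proof}
Apply $\Phi$ to \eqref{eq:g}. By Lemma~\ref{lm:flux},
\[
\dt\phi-\nu\dv v+\beta s
=\Phi\bigl(g-2\mu\curl(x\times v)\bigr)+\langle\beta s\rangle .
\]
Adding $\nu$ times \eqref{eq:s} cancels $\dv v$ and leaves
\begin{gather*}
\dt z+u\cdot\nabla z+\beta s=G,\\
G=\Phi\bigl(g-2\mu\curl(x\times v)\bigr)+\langle\beta s\rangle
+u\cdot\nabla\phi-\nu v\cdot\nabla\log\bar\rho .
\end{gather*}
By \eqref{neumann} we have $\nm\phi{m+1}\lesssim\nm vm$. With \eqref{neumann}
again and \eqref{est:g}, this gives $\nm Gm^2\lesssim\mathcal N$. Leibniz's
rule gives
\[
(z,\beta s)_m\ge\nu(\min\beta)\nm sm^2-C\nm sm\bigl(\nm s{m-1}+\nm vm\bigr).
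\]
Since $\nm zm\lesssim\nm sm+\nm vm$, Lemma~\ref{lm:transport} and Young's
inequality yield
\[
\frac d{dt}\nm zm^2+c\nm sm^2\le C\mathcal N .
\]
Integrate in time.
\end{proof}

\begin{lm}[Velocity Estimate]\label{lm:velocity}
We have
\[
\nm v{X_T}^2\lesssim\nm{U_0}m^2+\int_0^T\bigl(\nm sm^2+\mathcal N\bigr)dt .
\]
\end{lm}

\begin{proof}
By \eqref{est:F} and \eqref{est:time},
$\tn F{m-1}^2\lesssim\nm Um^2+\delta^2\mathcal D\le\nm sm^2+\mathcal N$.
Apply Lemma~\ref{lm:parabolic} to \eqref{eq:F}, and bound the $v_j$ by
Lemma~\ref{lm:nonlinear}.
\end{proof}

\section{Synthesis and Asymptotic Stability}

\subsection{Synthesis}

\begin{prop}\label{prop:apriori}
There are $\delta>0$ and $C_0\ge1$, independent of $T$, such that every
solution on $[0,T]$ with \eqref{constraint} and \eqref{small} satisfies
\[
\sup_{[0,T]}\nm Um^2+\int_0^T\mathcal D\,dt\le C_0\nm{U_0}m^2 .
\]
\end{prop}

\begin{proof}
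Since $\nm sm\lesssim\nm zm+\nm vm$, Lemmas \ref{lm:density}
and~\ref{lm:velocity} give
\[
\sup_{[0,T]}\nm Um^2+\int_0^T\mathcal D\,dt
\le C\nm{U_0}m^2+C\int_0^T\mathcal N\,dt .
\]
By interpolation between Sobolev norms,
$\mathcal N\le(\eta+\delta)\mathcal D+C_\eta\nm U0^2$ for every $\eta>0$.
Choose $\eta$ and $\delta$ so small that $C(\eta+\delta)\le\frac12$ and
Lemma~\ref{lm:low} holds. The term with $\mathcal D$ is then absorbed on the
left, and Lemma~\ref{lm:low} bounds the other.
\end{proof}

\subsection{Local Solutions}

Local solutions come from the two linear lemmas by the usual fixed point
scheme; compare Valli \cite{Va}.

\begin{lm}\label{lm:local}
There are $\epsilon_*,T_*,C_*>0$ such that compatible data with
$\nm{U_0}m\le\epsilon_*$ generate a solution on $[0,T_*]$ with
$\nm{U(t)}m\le C_*\nm{U_0}m$. On any interval, a solution is determined by its
data.
\end{lm}

\begin{proof}
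Let $T\le1$ and $M=C_1\nm{U_0}m\le1$, with $C_1\ge1$ to be chosen. Put
\[
\mathcal B=\bigl\{\hat v:\ \nm{\hat v}{X_T}\le M,\quad
\hat v\cdot n=0\text{ on }\Gamma,\quad\dt^j\hat v(0)=v_j\text{ for }j\le L\bigr\}.
\]
This set is convex. It is compact in $C([0,T];H^{m-1})$ by the theorems of
Rellich and Arzel\`a--Ascoli, since its defining conditions pass to weak
limits. It is nonempty for large $C_1$. Indeed, by the inverse trace theorem
\cite[Chapter~1, Theorem~3.2]{LM}, any $a_j\in H^{m-2-2j}$, $j<L$, are the
traces $\dt^jf(0)$ of some $f$ with
$\int_0^\infty\tn f{m-1}^2dt\lesssim\sum_j\nm{a_j}{m-2-2j}^2$. Take
$a_j=\bar\rho v_{j+1}+Av_j$ and apply Lemma~\ref{lm:parabolic}.

Given $\hat v\in\mathcal B$, let $s$ solve \eqref{eq:s} with $s(0)=s_0$ and
with $v,u$ replaced by $\hat v,\bar u+\hat v$. Lemma~\ref{lm:transport} and
Gronwall's inequality give $\nm sm\lesssim M$. The equation gives
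$\tn s{m,J+1}\lesssim\tn s{m,J}+M$, and hence $\tn sm\lesssim M$. It also shows
that $\dt^js\in C([0,T];H^{m-2j})$ and $\dt^js(0)=s_j$ for $j\le L$. So
$f=F(s,\hat v)$ has the traces required in Lemma~\ref{lm:parabolic}. Let $v$ be
the solution given by that lemma. By \eqref{est:F},
\[
\nm v{X_T}^2\le C\bigl(\nm{U_0}m^2+TM^2+M^4\bigr),
\]
with $C$ independent of $C_1$. Choose $C_1$ large, and then $T=T_*$ and
$\epsilon_*$ small, so that the right side is at most $M^2$. Then
$\hat v\mapsto v$ maps $\mathcal B$ into itself.

This map is continuous. If $\hat v^{(k)}\to\hat v$ in $\mathcal B$, the
corresponding pairs $(s^{(k)},v^{(k)})$ are relatively compact in
$C([0,T];H^{m-1})$. Every limit point solves the two linear problems for
$\hat v$, and these have unique solutions. Schauder's theorem now gives a fixed
point, which is the required solution.

For uniqueness, let $U'=(s',v')$ be the difference of two solutions with the
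same data, and let $\rho$ be the density of the first. Subtract the two
equations \eqref{eq:s} and test with $s'$. Multiply each equation \eqref{eq:v}
by its own density, subtract, and test with $v'$. Integrating the transport,
pressure and viscous terms by parts and using \eqref{korn1}, we get
\[
\frac d{dt}\int\bigl(|s'|^2+\rho|v'|^2\bigr)+c\nm{v'}1^2
\le C'\nm{U'}0\bigl(\nm{U'}0+\nm{v'}1\bigr),
\]
where $C'$ depends on the two solutions. The inequalities of Young and Gronwall
give $U'=0$.
\end{proof}

\subsection{Global Existence and Asymptotic Stability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $s_0=\log(1+q_0/\bar\rho)$, we have
$\nm{U_0}m\lesssim\nm{(q_0,v_0)}m$. Take $\epsilon$ so small that
\[
C_0^{1/2}\nm{U_0}m\le\kappa:=\min(\epsilon_*,\delta/C_*).
\]
Lemma~\ref{lm:local} gives a solution with \eqref{small} on $[0,T_*]$. Suppose
that we have one on $[0,kT_*]$. Then $U(kT_*)$ is compatible, and its norm is
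at most $\kappa$ by Proposition~\ref{prop:apriori}. So Lemma~\ref{lm:local}
continues the solution to $[0,(k+1)T_*]$ and preserves \eqref{small}. The time
derivatives match at $kT_*$ because the equations determine them. Hence the
solution is global.

Decay follows by Datko's argument \cite{Da}. Condition \eqref{constraint} holds
at all times, so Proposition~\ref{prop:apriori} applies from any initial time.
As $\nm Um^2\le\mathcal D$, we get for $t\ge t_0\ge0$
\[
(t-t_0)\nm{U(t)}m^2\le C_0\int_{t_0}^t\nm{U(t')}m^2\,dt'\le C_0^2\nm{U(t_0)}m^2 .
\]
Thus $\nm Um^2$ is at least halved over each interval of length $2C_0^2$. Using
Proposition~\ref{prop:apriori} once more, we find $\sigma>0$ such that
\[
\nm{U(t)}m^2+\int_t^{t+1}\mathcal D\,dt'\lesssim e^{-2\sigma t}\nm{U_0}m^2 .
\]
Finally $q=\bar\rho(e^s-1)$, so $\tn{(q,v)}m\lesssim\nm Um$ by \eqref{alg} and
\eqref{est:time}. Summation over unit intervals gives \eqref{decay}.
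\end{proof}

It remains to compare our norms with those of \cite{Liu}. The theorem there
assumes $L\ge3$, $\lambda>0$ and $|\bar\omega|$ small, and is stated with two
functionals. The first is
\[
\bar{\mathcal E}_L=\nm{\dt^Lv}1^2+\sum_{j<L}\nm{\dt^jv}{m-1-2j}^2
+\sum_{j\le L}\nm{\dt^jq}{m-2j}^2 .
\]
The second, $\bar{\mathfrak E}_L$, is the integral of a quadratic form with
bounded coefficients in the derivatives $\nabla^i\dt^j(q,v)$, $i+2j\le m$. Both
are therefore at most $C\tn{(q,v)}m^2$.

\begin{cor}\label{cor:Liu}
There is $\epsilon_1>0$ such that compatible data with \eqref{constraint} and
$\bar{\mathcal E}_L(0)<\epsilon_1$ generate a global classical solution, and
\[
e^{\sigma t}\bar{\mathcal E}_L(t)\le C\bar{\mathcal E}_L(0),\qquad
e^{\sigma t}\bar{\mathfrak E}_L(t)\le C\bar{\mathcal E}_L(0).
\]
\end{cor}

\begin{proof}
Put $e_0=\bar{\mathcal E}_L(0)^{1/2}$. By Theorem~\ref{thm:main}, it suffices
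to show that $\nm{v_0}m\lesssim e_0$. At $t=0$ we have
$\tn qm+\tn sm+\tn v{m-1}\lesssim e_0$. Write \eqref{eq:v} as
\[
Av+\rho\,\dt v=v-\rho\,(u\cdot\nabla v+v\cdot\nabla\bar u+\nabla\theta).
\]
By \eqref{alg}, the right side is $O(e_0)$ in the norm $\tn\cdot{m-2}$ at
$t=0$. Apply $\dt^j$ at $t=0$, with $j<L$. By \eqref{prod}, the terms
$\dt^{j-i}q\;\dt^{i+1}v$ with $i<j$ are $O(e_0)$ in $H^{m-2-2j}$. Hence
\eqref{lame} gives
\[
\nm{v_j}{m-2j}\lesssim\nm{v_{j+1}}{m-2-2j}+e_0 .
\]
Start from $\nm{v_L}1\le e_0$ and descend to $j=0$.
\end{proof}

\begin{rmk}
In \cite{Liu} the conclusion is written as
$e^{\sigma t}\bar{\mathcal E}_L\le\epsilon_0$ and
$e^{\sigma t}\bar{\mathfrak E}_L\le\epsilon_1$. The first bound follows on
taking $\epsilon_1\le\epsilon_0/C$. The functional $\bar{\mathfrak E}_L$ is
assembled there by adding estimates with constant weights that are not recorded,
so it is fixed only up to constant factors. The second bound holds with the
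normalization $\bar{\mathfrak E}_L/C$. The weighted bound on the dissipation
obtained in \cite{Liu} is the integral term in \eqref{decay}.
\end{rmk}

\end{document}
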